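\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TF}{\widetilde{F}}
\newcommand{\TV}{\widetilde{V}}
\newcommand{\HF}{\widehat{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
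\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Gaussian Differential Privacy of the Exponential Mechanism\\ via Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Gopi, Lee and Liu (COLT 2022): if $F$ and $\TF$ are $\mu$-strongly convex on a convex set and $\TF-F$ is $G$-Lipschitz, then the distributions proportional to $e^{-F}$ and $e^{-\TF}$ are at least as hard to distinguish as $\cN(0,1)$ and $\cN(G/\sqrt{\mu},1)$. The proof has two steps.
\begin{itemize}
\item After Gaussian noise of variance $t$ is added to both distributions, their log-likelihood ratio is $G/(1+\mu t)$-Lipschitz.
\item By the chain rule for the heat equation, the squared privacy parameter is at most $\int_0^\infty G^2/(1+\mu t)^2\,\dd t=G^2/\mu$.
\end{itemize}
Beyond calculus, we use only the Pr\'ekopa--Leindler inequality, once, to bound a variance. Non-smooth functions and constrained domains need no separate treatment.
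\end{abstract}

\tableofcontents

\section{Introduction}

Differential privacy (DP) \cite{DMNS06,DKM06} asks that the output distribution of an algorithm change little when the data of one user is replaced. The change is measured as follows.

\begin{definition}[Privacy curve and $(\eps,\delta)$-DP]
For distributions $P,Q$ and $\eps\in\R$, let
\[
\delta(P\|Q)(\eps)=\sup_S\ \{Q(S)-e^{\eps}P(S)\}.
\]
A mechanism is $(\eps,\delta)$-DP if $\delta(P\|Q)(\eps)\le\delta$ whenever $P,Q$ are its output distributions on two databases that differ in one user.
\end{definition}

\paragraph{Exponential Mechanism}
To minimize a loss $F(x;\cD)$ privately, McSherry and Talwar \cite{MT07} proposed to output a sample from the density proportional to $\exp(-kF(x;\cD))$. Gopi, Lee and Liu \cite{GLL22} showed that, with an $\ell_2^2$ regularizer, this mechanism attains the optimal rates for private empirical risk minimization (DP-ERM) and private stochastic convex optimization (DP-SCO). Their main result, on which both rates rest, is the following comparison with the Gaussian mechanism.

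\begin{theorem}[{\cite[Theorem 2.1]{GLL22}}]\label{thm:main}
Let $F,\TF$ be $\mu$-strongly convex on a convex set $\cK\subseteq\R^d$, and suppose that $\TF-F$ is $G$-Lipschitz on $\cK$. Then the distributions $P\propto e^{-F}$ and $Q\propto e^{-\TF}$ on $\cK$ satisfy, for every $\eps>0$,
\[
\delta(P\|Q)(\eps)\le\delta\big(\cN(0,1)\,\|\,\cN(G/\sqrt{\mu},1)\big)(\eps).
\]
\end{theorem}

A guarantee of this form is called Gaussian differential privacy (GDP) \cite{DRS22}.

\paragraph{Known Proofs}
We know of three proofs of Theorem~\ref{thm:main}.
\begin{itemize}
\item \cite{GLL22} start from the sharp Gaussian isoperimetric inequality for strongly log-concave measures \cite{BL96}. They identify the optimal test by the Neyman--Pearson lemma and integrate the isoperimetric tail bounds on both sides of its threshold.
\item \cite{GLLST23} adapt the localization theorem of \cite{FG04} to strongly log-concave measures and reduce to a one-dimensional problem. Their proof covers arbitrary norms.
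\item \cite{BSA24} compute the privacy of noisy gradient descent on smooth losses, using an auxiliary interpolating process and composition of tradeoff functions. They reach the exponential mechanism through limits in the number of steps and in the step size.
\end{itemize}
Each proof goes through another substantial theorem, which carries much of the difficulty. This suggests a question.

\begin{question}
Does Theorem~\ref{thm:main} follow from a direct calculation?
\end{question}

\subsection{Our Contributions}

We show that it does. The only property of a $\kappa$-strongly log-concave distribution that we need is that an $L$-Lipschitz function has variance at most $L^2/\kappa$, and we prove this in a few lines from the Pr\'ekopa--Leindler inequality. The rest is the Cauchy--Schwarz inequality and one derivative along the heat flow. There is no isoperimetry, localization, composition theorem, stochastic calculus or convergence theory for Markov chains. We never differentiate $F$ or $\TF$, so we do not have to approximate them by smooth functions or deal with the boundary of $\cK$.

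The proof is in Section~\ref{sec:gdp}. It gives the sharp constant, and also the tradeoff form of the theorem \cite[Theorem 4.1]{GLL22}. It is Euclidean and does not give the extension to other norms in \cite{GLLST23}.

In Section~\ref{sec:opt} we deduce the DP-ERM and DP-SCO risk bounds of \cite{GLL22}. A lemma from the privacy proof also bounds the generalization error, so Talagrand's transportation inequality is no longer needed there. The sampler and the query lower bound of \cite{GLL22} are separate results, which we do not revisit.

\section{Techniques}

This section gives the intuition and the sources of the ideas. The proofs do not depend on it.

\subsection{Sensitivity of the Posterior Mean}

Suppose that an adversary sees the sample only through Gaussian noise of variance $t$, and that $t$ is slowly lowered from $\infty$ to $0$. Each small step resembles a Gaussian mechanism applied to the adversary's posterior mean. The posterior is $(\mu+1/t)$-strongly log-concave, so its mean moves by at most $G/(\mu+1/t)$ when $F$ is replaced by $\TF$. The step adds $\dd t/t^2$ to the precision $1/t$, so its squared privacy parameter should be at most $G^2\,\dd t/(1+\mu t)^2$. Squared GDP parameters add under composition, and these add up to $G^2/\mu$.

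This gradual release is Eldan's stochastic localization \cite{Eld13}. Composition of GDP over the steps of a diffusion sampler is used in \cite{CKP26}. The sensitivity bound is known, even in the Wasserstein distances $\mathrm{W}_2$ \cite{GLL22} and $\mathrm{W}_\infty$ \cite{KMP24}. Brigati and Pedrotti \cite{BP24} apply it to the same posteriors to bound log-Hessians along the heat flow. We need it only for means, where a variance bound is enough. That variance bound is a case of the Brascamp--Lieb inequality \cite{BL76}, and our derivation follows the method of \cite{Mau91,BL00}.

\subsection{A Monotone Quantity along the Heat Flow}

To avoid composing infinitely many steps, we follow a single number. Consider releasing the sample with noise of variance $t$, together with an independent Gaussian mechanism of squared parameter $s(t)=G^2t/(1+\mu t)$. At $t=0$ this is the exponential mechanism. As $t\to\infty$ only the Gaussian mechanism remains, with parameter $G/\sqrt\mu$. We show that the privacy curve of the joint release is nondecreasing in $t$.

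Differentiating a divergence while both distributions follow the heat flow is a standard device; see \cite{CCSW22,KO24}. Our quantity is a continuous analogue of the supermartingale used in \cite{KTH23} for fully adaptive composition of GDP. Its integrand is the Black--Scholes call price \cite{BS73}, and the sign of its derivative is the familiar fact that overestimating volatility overprices a call \cite{EJS98}. The isoperimetric inequality of \cite{BL96} is also proved by monotonicity, but along the Langevin semigroup of the measure, for which gradient estimates are needed. Here the flow is explicit Gaussian convolution. Our contribution is the observation that these ingredients combine to give Theorem~\ref{thm:main} without any loss.

\section{Preliminaries}

We write $\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_1$ for the norm of $L^1(\R^d)$, and $\varphi,\Phi$ for the standard Gaussian density and distribution function.

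\subsection{Differential Privacy}

If $P,Q$ have densities $p,q$, the best set in the definition of the privacy curve is $\{q>e^\eps p\}$, so
\begin{equation}\label{eq:hockey}
\delta(P\|Q)(\eps)=\int (q-e^\eps p)_+ .
\end{equation}
For $\cN(0,1)$ and $\cN(\gamma,1)$ with $\gamma>0$, this set is a half-line $(-a,\infty)$. Hence
\begin{equation}\label{eq:gauss}
\delta\big(\cN(0,1)\|\cN(\gamma,1)\big)(\eps)=\max_{a\in\R}\ \{\Phi(a+\gamma)-e^\eps\Phi(a)\}.
\end{equation}
The \emph{tradeoff function} is $T(P\|Q)(z)=\inf\{Q(S):P(S)=1-z\}$. For the same two Gaussians it equals $\Phi(\Phi^{-1}(1-z)-\gamma)$ \cite{DRS22}.

\subsection{Convexity}

A function $V:\cK\to\R$ is \emph{$\kappa$-strongly convex}, for $\kappa>0$, if $V-\kappa\norm{\cdot}^2/2$ is convex. No differentiability is assumed. Such a function satisfies
\begin{equation}\label{eq:mid}
V\Big(\frac{x+y}{2}\Big)\le\frac{V(x)+V(y)}{2}-\frac{\kappa}{8}\norm{x-y}^2 .
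\end{equation}
It also lies above $\kappa\norm{x}^2/2$ plus an affine function. Thus $e^{-V}$ has Gaussian tails, which justifies our differentiations of integrals over $\cK$. We take $\cK$ to have nonempty interior (otherwise, work in its affine hull), and extend densities by zero outside $\cK$.

\begin{proposition}[Pr\'ekopa--Leindler inequality; see \cite{Gar02}]\label{prop:PL}
If $f_1,f_2,f_3:\R^d\to[0,\infty)$ are integrable and $\sqrt{f_1(x)f_2(y)}\le f_3(\frac{x+y}{2})$ for all $x,y$, then $\int f_1\int f_2\le(\int f_3)^2$.
\end{proposition}

\subsection{Heat Flow}\label{sec:heat}

For a probability density $p$ on $\R^d$ and $t>0$, let
\[
p_t(y)=(2\pi t)^{-d/2}\int e^{-\norm{x-y}^2/(2t)}p(x)\,\dd x .
\]
This is a positive density, smooth in $(t,y)$, with $\partial_tp_t=\frac12\Delta p_t$ and $\norm{p_t-p}_1\to0$ as $t\to0$. For any two densities, $\norm{q_t-p_t}_1\to0$ as $t\to\infty$. Indeed, the $L^1$ distance between $\cN(x,tI_d)$ and $\cN(x',tI_d)$ is at most $2$ and tends to $0$, and we can average over $x\sim p$ and $x'\sim q$.

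\section{GDP of the Exponential Mechanism}\label{sec:gdp}

We prove Theorem~\ref{thm:main} together with its tradeoff form.

\begin{theorem}\label{thm:full}
Let $P,Q$ be as in Theorem~\ref{thm:main} and let $\gamma=G/\sqrt\mu$. For all $\eps\in\R$ and $z\in[0,1]$,
\[
\delta(P\|Q)(\eps)\le\delta\big(\cN(0,1)\|\cN(\gamma,1)\big)(\eps)
\qquad\text{and}\qquad
T(P\|Q)(z)\ge\Phi\big(\Phi^{-1}(1-z)-\gamma\big).
\]
\end{theorem}

Convexity enters only through the following lemma.

\begin{lemma}[Sensitivity of means]\label{lem:mean}
Let $V,\TV$ be $\kappa$-strongly convex on $\cK$, with $\TV-V$ being $G$-Lipschitz. Let $\pi_0\propto e^{-V}$ and $\pi_1\propto e^{-\TV}$. Then every $L$-Lipschitz $g:\cK\to\R$ satisfies $|\E_{\pi_1}g-\E_{\pi_0}g|\le GL/\kappa$.
\end{lemma}

\begin{proof}
We first show that $\Var_{\pi_0}g\le L^2/\kappa$. For $\lambda>0$ and $x,y\in\cK$,
\[
\frac{\lambda(g(x)-g(y))}{2}\le\frac{\lambda L\norm{x-y}}{2}\le\frac{\lambda^2L^2}{2\kappa}+\frac\kappa8\norm{x-y}^2 .
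\]
By this and \eqref{eq:mid}, Proposition~\ref{prop:PL} applies to $e^{\lambda g}\pi_0$, $e^{-\lambda g}\pi_0$ and $e^{\lambda^2L^2/(2\kappa)}\pi_0$. For independent $X,X'\sim\pi_0$ it gives
\[
e^{\lambda^2L^2/\kappa}\ge\E\, e^{\lambda(g(X)-g(X'))}=\E\cosh\big(\lambda(g(X)-g(X'))\big)\ge1+\lambda^2\Var_{\pi_0}g .
\]
Letting $\lambda\to0$ proves the variance bound.

For $\theta\in[0,1]$, the function $(1-\theta)V+\theta\TV$ is also $\kappa$-strongly convex, so the same bound holds for $\pi_\theta\propto e^{-(1-\theta)V-\theta\TV}$. By Cauchy--Schwarz,
\[
\Big|\frac{\dd}{\dd\theta}\E_{\pi_\theta}g\Big|=\big|\Cov_{\pi_\theta}(g,\TV-V)\big|\le\frac{L}{\sqrt\kappa}\cdot\frac{G}{\sqrt\kappa}.
\]
Integrate over $\theta$.
\end{proof}

Fix $\eps\in\R$. We insert a likelihood ratio $r$ into the Gaussian privacy curve \eqref{eq:gauss} and define
\begin{equation}\label{eq:h}
h(s,r)=\max_{a\in\R}\ \{r\,\Phi(a+\sqrt s)-e^\eps\Phi(a)\},\qquad s,r>0 .
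\end{equation}
It is immediate that $h$ is nondecreasing in $s$, is $1$-Lipschitz in $r$, and is at most $r$. Sending $a\to\pm\infty$ shows that $h\ge(r-e^\eps)_+$. We need one more property, which is checked at the end of the section.

\begin{claim}\label{clm:h}
The maximum in \eqref{eq:h} is attained at $a=(\log r-\eps)/\sqrt s-\sqrt s/2$. The function $h$ is smooth, and $\partial_sh=\frac12r^2\partial_r^2h$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
If $G=0$ then $P=Q$, so assume $G>0$. Let $p,q$ be the densities of $P,Q$, and set
\[
r_t=\frac{q_t}{p_t},\qquad s(t)=\frac{G^2t}{1+\mu t}\le\gamma^2,\qquad w_t=p_t\,h(s(t),r_t).
\]

\emph{Step 1: the log-likelihood ratio.} Differentiating the formulas for $p_t$ and $q_t$ in $y$ gives
\[
\nabla\log r_t(y)=\frac{\E_{\pi_1}x-\E_{\pi_0}x}{t},
\quad\text{where}\quad
\pi_0(x)\propto e^{-F(x)-\frac{\norm{x-y}^2}{2t}},\quad
\pi_1(x)\propto e^{-\TF(x)-\frac{\norm{x-y}^2}{2t}}
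\]
on $\cK$. Apply Lemma~\ref{lem:mean} with $\kappa=\mu+1/t$ and $g=\langle v,\cdot\rangle$ for unit vectors $v$. We get
\begin{equation}\label{eq:score}
\norm{\nabla\log r_t}^2\le\frac{G^2}{(1+\mu t)^2}=s'(t).
\end{equation}

\emph{Step 2: $\int w_t$ is nondecreasing.} Since $p_t$ solves the heat equation, every smooth $u(t,y)$ satisfies
\[
(\partial_t-\tfrac12\Delta)(p_tu)=p_t\,\cL u,
\qquad\text{where}\quad
\cL u=\partial_tu-\tfrac12\Delta u-\langle\nabla\log p_t,\nabla u\rangle .
\]
Since $q_t=p_tr_t$ also solves the heat equation, $\cL r_t=0$. The chain rule, Claim~\ref{clm:h} and \eqref{eq:score} now give
\begin{equation}\label{eq:key}
(\partial_t-\tfrac12\Delta)w_t
=p_t\Big(s'(t)\,\partial_sh-\tfrac12\norm{\nabla r_t}^2\,\partial_r^2h\Big)
=p_t\,\partial_sh\cdot\Big(s'(t)-\norm{\nabla\log r_t}^2\Big)\ge0 .
\end{equation}
To integrate this in space, take a smooth compactly supported $\chi:\R^d\to[0,1]$ with $\chi(0)=1$, and let $\chi_R(y)=\chi(y/R)$. As $0\le w_t\le q_t$,
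\[
\frac{\dd}{\dd t}\int\chi_Rw_t\ge\frac12\int w_t\,\Delta\chi_R\ge-\frac{\sup|\Delta\chi|}{2R^2}.
\]
Integrating in time and letting $R\to\infty$ shows that $\int w_t\le\int w_\tau$ for $0<t<\tau$.

\emph{Conclusion.} We have $(r-e^\eps)_+\le h(s,r)\le h(\gamma^2,1)+|r-1|$ whenever $s\le\gamma^2$. Therefore
\[
\int(q_t-e^\eps p_t)_+\le\int w_t\le\int w_\tau\le h(\gamma^2,1)+\norm{q_\tau-p_\tau}_1 .
\]
Let $t\to0$ and $\tau\to\infty$. By Section~\ref{sec:heat} and \eqref{eq:hockey} we obtain $\delta(P\|Q)(\eps)\le h(\gamma^2,1)$. By \eqref{eq:gauss}, this is the first assertion.

For the second, let $P(S)=1-z$ with $0<z<1$. Choose $\eps$ so that the maximizer for $h(\gamma^2,1)$, namely $a=-\eps/\gamma-\gamma/2$, equals $\Phi^{-1}(z)$. The first assertion, applied to the complement of $S$, gives
\[
1-Q(S)\le e^\eps\Phi(a)+h(\gamma^2,1)=\Phi(a+\gamma).
\]
Thus $Q(S)\ge\Phi(\Phi^{-1}(1-z)-\gamma)$. The cases $z\in\{0,1\}$ hold because $P$ and $Q$ have the same null sets.
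\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:h}]
The $a$-derivative of the expression in \eqref{eq:h} is $\varphi(a)\,(re^{-a\sqrt s-s/2}-e^\eps)$. It changes sign from positive to negative at the stated $a$, which is a smooth function of $(s,r)$. Because this derivative vanishes there, the first derivatives of $h$ can be computed with $a$ held fixed:
\[
\partial_sh=\frac{r\,\varphi(a+\sqrt s)}{2\sqrt s},\qquad \partial_rh=\Phi(a+\sqrt s).
\]
Finally $\partial_ra=1/(r\sqrt s)$, so $\partial_r^2h=\varphi(a+\sqrt s)/(r\sqrt s)=2\,\partial_sh/r^2$.
\end{proof}

\paragraph{Tightness:}
Take $\cK=\R^d$, $F(x)=\mu\norm{x}^2/2$ and $\TF(x)=F(x)-\langle b,x\rangle$ with $\norm b=G$. Then $\nabla\log r_t=b/(1+\mu t)$, so \eqref{eq:score} and \eqref{eq:key} are equalities. This is the Gaussian mechanism, for which the theorem is an equality.

\section{DP Convex Optimization}\label{sec:opt}

We now recover the risk bounds of \cite{GLL22}. Let $\cK$ have diameter $D$, and translate it so that $0\in\cK$. Let $f(\cdot;\xi)$ be convex on $\cK$ for every user $\xi$, and let every difference $f(\cdot;\xi)-f(\cdot;\xi')$ be $G$-Lipschitz. Given a database $\cD=(\xi_1,\dots,\xi_n)$ and parameters $k,\mu>0$, the regularized exponential mechanism outputs a sample from
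\[
\pi_\cD(x)\propto\exp\Big(-k\big(F(x;\cD)+\tfrac\mu2\norm x^2\big)\Big),
\qquad F(x;\cD)=\frac1n\sum_{i=1}^nf(x;\xi_i).
\]

\subsection{DP-ERM}

The utility term $d/k$ below is due to \cite{KV06,DKL18}. We include the standard dilation argument for it.

\begin{theorem}[DP-ERM]\label{thm:erm}
The privacy curve of the mechanism is at most $\delta(\cN(0,1)\|\cN(\gamma,1))$, where $\gamma=G\sqrt k/(n\sqrt\mu)$. For every $x_0\in\cK$,
\[
\E_{x\sim\pi_\cD}F(x;\cD)-F(x_0;\cD)\le\frac dk+\frac{\mu D^2}{2}.
\]
\end{theorem}

\begin{proof}
For neighboring databases, the two negative log-densities are $k\mu$-strongly convex and their difference is $kG/n$-Lipschitz. So the privacy bound is Theorem~\ref{thm:full}.

Write $\pi_\cD\propto e^{-U}$ with $U(x_0)=0$, and let $Z(\lambda)=\int_\cK e^{-\lambda U}$. For $0<\lambda\le1$, the map $x\mapsto x_0+\lambda(x-x_0)$ sends $\cK$ into $\cK$, and $U(x_0+\lambda(x-x_0))\le\lambda U(x)$. Hence $\lambda^dZ(\lambda)\le Z(1)$. The logarithmic derivative of $\lambda^dZ(\lambda)$ at $\lambda=1$ is therefore nonnegative, that is, $\E_{\pi_\cD}U\le d$. Divide by $k$, and use $\norm x^2\ge0$ and $\norm{x_0}\le D$.
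\end{proof}

\subsection{DP-SCO and Generalization Error}

Now let the users be drawn independently from $\cP$, with $f(x;\cdot)$ integrable, and put $\HF(x)=\E_{\xi\sim\cP}f(x;\xi)$. Like \cite{GLL22}, we use the replace-one argument of \cite{BE02}. Lemma~\ref{lem:mean} supplies the stability it requires.

\begin{theorem}[DP-SCO]\label{thm:sco}
For every $x_0\in\cK$,
\[
\E_{\cD,\,x\sim\pi_\cD}\HF(x)-\HF(x_0)\le\frac dk+\frac{\mu D^2}{2}+\frac{G^2}{2\mu n}.
\]
\end{theorem}

\begin{proof}
Form $\cD'$ by replacing $\xi_1$ with an independent $\xi'\sim\cP$, and let $g=f(\cdot;\xi')-f(\cdot;\xi_1)$. Since $\pi_\cD$ is symmetric in the users, the generalization error $\Gamma=\E[\HF(x)-F(x;\cD)]$ equals $\E[\E_{\pi_\cD}g]$. Exchanging $\xi_1$ and $\xi'$ shows that it also equals $-\E[\E_{\pi_{\cD'}}g]$. By Lemma~\ref{lem:mean},
\[
2\Gamma=\E\big[\E_{\pi_\cD}g-\E_{\pi_{\cD'}}g\big]\le\frac{(kG/n)\,G}{k\mu}=\frac{G^2}{\mu n}.
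\]
Add $\Gamma$ to the expectation over $\cD$ of the bound in Theorem~\ref{thm:erm}.
\end{proof}

\begin{corollary}
Let $\eps,\delta\in(0,1/10)$. For each of the following bounds there are $k,\mu$ for which the mechanism is $(\eps,\delta)$-DP and satisfies it:
\begin{itemize}
\item the expected excess empirical risk is at most $2GD\sqrt{d\log(1/\delta)}/(\eps n)$;
\item the expected excess population loss is at most $GD/\sqrt n+2GD\sqrt{d\log(1/\delta)}/(\eps n)$.
\end{itemize}
\end{corollary}

\begin{proof}
We calibrate as in \cite{GLL22}. Put $\ell=\log(1/(2\delta))$, $\gamma=\sqrt{2\ell+2\eps}-\sqrt{2\ell}$ and $k=\gamma^2n^2\mu/G^2$. By Theorem~\ref{thm:erm} and Claim~\ref{clm:h}, the privacy curve at $\eps$ is at most
\[
\Phi(-\eps/\gamma+\gamma/2)=\Phi(-\sqrt{2\ell})\le e^{-\ell}/2=\delta .
\]
The two risk bounds take the form $G^2A/(2\mu)+\mu D^2/2$, with $A=2d/(\gamma n)^2$ and $A=2d/(\gamma n)^2+1/n$ respectively. The choice $\mu=G\sqrt A/D$ makes this $GD\sqrt A$. Finally, since $\eps\le\log2$,
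\[
\frac1\gamma=\frac{\sqrt{2\ell+2\eps}+\sqrt{2\ell}}{2\eps}\le\frac{\sqrt{2\log(1/\delta)}}{\eps}.\qedhere
\]
\end{proof}

\end{document}
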